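\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathrm g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Curvature operators and trace-free twisted spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bettiol and Goodman: on a closed Riemannian spin manifold, the curvature condition $C_p(R)>0$ forces the $\hat A$ genus twisted by any parallel bundle of $p$-tensors to vanish. The proof uses neither highest weights nor decompositions into irreducible representations. An eigenvector of the curvature term is contracted until it is trace-free, after which the estimate is a computation on at most two tensor factors.
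\end{abstract}

\maketitle

\section{Introduction}

The formula $D^2=\nabla^*\nabla+\frac{\scal}{4}$ of Lichnerowicz~\cite{lichn} rules out harmonic spinors on a closed spin manifold $M$ with $\scal>0$, and the index theorem turns this into the equation $\hat A(M)=0$. Bettiol and Goodman~\cite{BG} found conditions on the eigenvalues of the curvature operator that play the role of $\scal>0$ for spinors with values in tensors. From these they derived vanishing results for the Witten genus, the elliptic genus, and the rational cobordism class.

In this paper, we prove their main theorem, with the same hypotheses and constants, from the twisted Lichnerowicz formula, the index theorem, and elementary linear algebra.

\subsection{The curvature conditions}
Write $\nu_1\leq\dots\leq\nu_{\binom n2}$ for the eigenvalues of the curvature operator $R$ of $(M^n,\g)$, normalized so that $R=\Id$ on the unit sphere, and $\mu$ for the top eigenvalue of $\Ric$. The conditions of \cite{BG} involve the partial sums
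\[\Sigma(r,R)=\nu_1+\dots+\nu_{\floor r}+(r-\floor r)\,\nu_{\floor r+1}\]
of lengths $r_p=\frac{n^2+(8p-1)n+8p(p-1)}{n+8p(p+1)}$ and $r'_p=\frac{n+p-2}{p}$. They require positivity of
\begin{align*}
C_1(R)&=\min\left\{\left(\tfrac n8+2\right)\Sigma(r_1,R),\,\tfrac{\scal}8\right\}+\tfrac{\scal}8-\mu,\\
\intertext{or, for $p\geq2$, of}
C_p(R)&=\min\left\{\left(\tfrac n8+p^2+p\right)\Sigma(r_p,R),\,\tfrac{n(n-1)}{8r_p}\Sigma(r_p,R)\right\}+\tfrac{\scal}8+p^2\,\Sigma(r'_p,-R).
\end{align*}
It is convenient to write $r_p=a_p/b_p$ and $r'_p=a'_p/b'_p$, where
\begin{equation}\label{eq:ab}
\begin{aligned}
a_p&=\tfrac{n(n-1)}8+p(n+p-1), &\qquad b_p&=\tfrac n8+p^2+p,\\
a'_p&=p(n+p-2), & b'_p&=p^2,
\end{aligned}
\end{equation}
and to use the means $\sigma_p=\Sigma(r_p,R)/r_p$ and $\tau_p=-\Sigma(r'_p,-R)/r'_p$ of the lowest and of the highest eigenvalues of $R$. In this notation,
\begin{equation}\label{eq:Cp}
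\begin{aligned}
C_1(R)&=\min\left\{a_1\sigma_1,\,\tfrac{\scal}8\right\}+\tfrac{\scal}8-\mu,\\
C_p(R)&=\min\{a_p\sigma_p,\,a_0\sigma_p\}+\tfrac{\scal}8-a'_p\tau_p,\qquad p\geq2.
\end{aligned}
\end{equation}

\subsection{\texorpdfstring{Vanishing of twisted $\hat A$ genera}{Vanishing of twisted A hat genera}}
The $\hat A$ genus twisted by a complex vector bundle $W\to M$ is the number $\hat A(M,W)=\langle\hat A(TM)\operatorname{ch}(W),[M]\rangle$. The result to be proved is the following.

\begin{mainthm}[Bettiol--Goodman~\cite{BG}]\label{mainthm:A}
Suppose that a closed Riemannian spin manifold $M^{4k}$, $k\geq2$, satisfies $C_p(R)>0$ for some $p\geq1$. Then $\hat A(M,E_\C)=0$ for every parallel subbundle $E$ of $TM^{\otimes p}$.
\end{mainthm}

\subsection{Key ideas and organization}
Let $S$ be the space of spinors and $V$ the complexified tangent space at a point of $M$. The square of the Dirac operator twisted by $TM_\C^{\otimes p}$ is $\nabla^*\nabla+\mathcal R_p$, with
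\begin{equation}\label{eq:Rp}
\mathcal R_p=K(R,S\otimes V^{\otimes p})+\tfrac{\scal}8\Id-1\otimes K(R,V^{\otimes p}),
\end{equation}
where $K(R,\cdot)$ is the Weitzenb\"ock curvature endomorphism \eqref{eq:K}. We share this starting point with \cite[Lemma~4.3]{BG}; see also Hitchin~\cite{hitchin} and, for $p=1$, Homma and Semmelmann~\cite[Sec.~2]{HS}. We also share the use of an inequality for weighted sums of eigenvalues (Lemma~\ref{lem:weights}), which is due to Petersen and Wink~\cite[Lemma~2.1]{PW} and Nienhaus, Petersen, and Wink~\cite[Sec.~3]{NPW}. Both facts take a few lines and are proved below.

The substance of Theorem~\ref{mainthm:A} lies in bounding the two terms $K(R,\cdot)$ in \eqref{eq:Rp}. In \cite{BG}, the tensor products are split into irreducible representations, and each summand is estimated in terms of its highest weight using Freudenthal's formula. The least favorable highest weights are then located by minimizing concave functions over two simplices, and the case $p=1$ has its own argument based on Pieri's formula; see \cite[Prop.~3.9 and Sec.~4]{BG}. We replace all of these steps with a direct proof of:

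\begin{mainthm}\label{mainthm:B}
If $n$ is even and $1\leq p\leq n-3$, then
\begin{enumerate}
\item[(i)] $K(R,S\otimes V^{\otimes p})\succeq\min\left\{\tfrac{\scal}8,\,a_1\sigma_p,\,a_p\sigma_p\right\}\Id$;
\item[(ii)] $K(R,V^{\otimes p})\preceq\max\{0,\,a'_p\tau_p\}\Id$.
\end{enumerate}
\end{mainthm}

The restriction on $p$ costs nothing, since for $p\geq 2$ the condition $C_p(R)>0$ implies $p<\frac n4$. The proof rests on two observations. First, $K(R,\cdot)$ commutes with metric contractions and with Clifford multiplication, so each of its eigenvalues occurs on a \emph{trace-free} element, possibly with fewer factors. Second, the inequality that Lemma~\ref{lem:weights} requires of such an element is a sum of inequalities involving only one or two factors. There are four of these, independently of $p$, and the constants \eqref{eq:ab} come from counting how often each occurs.

The ingredients of these observations are classical. Compatibility of $K(R,\cdot)$ with contractions goes back to Lichnerowicz~\cite{lichn61}; see \cite{SW} for general equivariant maps. Formula \eqref{eq:VV} is familiar from the theory of Brauer algebras, see e.g.~\cite{nazarov}, and the normal form of a skew-symmetric matrix is used for a similar purpose in \cite[Lemma~2.2]{PW}. For $p=1$, our reduction amounts to splitting off $S$ from $S\otimes V$, as is done in \cite[Thm.~4.5]{BG}. The representation-theoretic method of \cite{BG} also treats individual irreducible representations and special holonomy. Theorem~\ref{mainthm:A} does not need these refinements, and we do not reprove them.

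Section~\ref{sec:prelim} fixes conventions. Theorem~\ref{mainthm:B} is proved in Section~\ref{sec:contractions}, and Theorem~\ref{mainthm:A} is deduced from it in Section~\ref{sec:spinors}.

\section{Preliminaries}\label{sec:prelim}

From now on, $n\geq4$ is even. In this section and the next, we work at a fixed point $x\in M$, and $e_1,\dots,e_n$ denotes an arbitrary orthonormal basis of $T_xM$.

\subsection{Weitzenb\"ock curvature terms}
We follow the conventions of \cite{LM}; in particular, $e_ie_i=-1$ in the Clifford algebra. The bivectors $e_i\wedge e_j$, $i<j$, form an orthonormal basis of $\wedge^2T_xM$. They act on $v\in V$ and $\psi\in S$ by
\begin{equation}\label{eq:action}
(e_i\wedge e_j)v=\g(e_i,v)e_j-\g(e_j,v)e_i,\qquad (e_i\wedge e_j)\psi=\tfrac12e_ie_j\psi,
\end{equation}
where $\g$ is extended complex bilinearly. They act on tensor products by the Leibniz rule, and on $V^{\otimes0}=\C$ by zero. All these actions are skew-adjoint for the Hermitian inner products $\langle\cdot,\cdot\rangle$.

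Choose an orthonormal basis $\{X_\alpha\}$ of $\wedge^2T_xM$ with $R(X_\alpha)=\nu_\alpha X_\alpha$. On any of the above spaces $U$, define the self-adjoint endomorphism
\begin{equation}\label{eq:K}
K(R,U)=-\sum_\alpha\nu_\alpha X_\alpha^2,\quad\text{so that}\quad\langle K(R,U)\phi,\phi\rangle=\sum_\alpha\nu_\alpha\|X_\alpha\phi\|^2.
\end{equation}

\begin{example}\label{ex:K}
One has the well-known formulas $K(R,V)=\Ric$ and $K(R,S)=\frac{\scal}8\Id$. The first holds because, for $v\in T_xM$,
\[\textstyle\sum_\alpha\nu_\alpha\|X_\alpha v\|^2=\sum_{\alpha,j}\nu_\alpha\langle X_\alpha,v\wedge e_j\rangle^2=\Ric(v,v).\]
For the second, the Clifford square of a unit bivector $X$ is $-1+X\wedge X$, while $\sum_\alpha\nu_\alpha X_\alpha\wedge X_\alpha=0$ is the first Bianchi identity. Thus $K(R,S)$ is multiplication by $\frac14\sum_\alpha\nu_\alpha=\frac{\scal}8$.
\end{example}

\subsection{Weighted sums of eigenvalues}
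We use the inequality of \cite{PW,NPW} in the following form.

\begin{lemma}\label{lem:weights}
Let $1\leq r<\binom n2$. If the numbers $w_\alpha\geq0$ have sum $w$, and $r\,w_\alpha\leq w$ for all $\alpha$, then
\[\frac{\Sigma(r,R)}r\,w\;\leq\;\sum_\alpha\nu_\alpha w_\alpha\;\leq\;-\frac{\Sigma(r,-R)}r\,w.\]
\end{lemma}

\begin{proof}
With $c=\nu_{\floor r+1}$, we have
\[\sum_\alpha\nu_\alpha w_\alpha=cw+\sum_\alpha(\nu_\alpha-c)w_\alpha\geq cw+\frac wr\sum_{\alpha\leq\floor r}(\nu_\alpha-c)=\frac wr\,\Sigma(r,R).\]
Replacing $R$ with $-R$ gives the other inequality.
\end{proof}

The lengths $r_p$ and $r'_p$ can be written as
\[r_p=1+\frac{n-2}{1+p^2/(p+\frac n8)},\qquad r'_p=1+\frac{n-2}p.\]
Both lie in $(1,n-1]$, since the denominators are at least $1$. The denominators also increase with $p$ and are at most $p+1$, so
\begin{equation}\label{eq:monotone}
2\leq r_p\leq r_q\quad\text{and}\quad2\leq r'_p\leq r'_q\qquad\text{if }1\leq q\leq p\leq n-3.
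\end{equation}
Taking all $w_\alpha=\frac14$ in Lemma~\ref{lem:weights}, we also find that, for every $p\geq1$,
\begin{equation}\label{eq:means}
a_0\sigma_p\leq\tfrac{\scal}8\leq a_0\tau_p.
\end{equation}

\section{The Bochner technique via contractions}\label{sec:contractions}

In this section, we prove Theorem~\ref{mainthm:B}. To treat its two parts together, we let $F$ stand for either $S$ or $\C$.

\subsection{Reduction to trace-free elements}
A \emph{contraction} on $F\otimes V^{\otimes q}$ is a map of one of the following kinds, acting as the identity on the remaining factors:
\begin{itemize}
\item $u\otimes v\mapsto\g(u,v)$ on any two of the factors $V$;
\item if $F=S$, Clifford multiplication $\psi\otimes v\mapsto v\psi$ on $S$ and any one factor $V$.
\end{itemize}
An element is \emph{trace-free} if all of its contractions vanish. For $q=0$, this condition is vacuous.

\begin{lemma}\label{lem:descent}
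For each eigenvalue $\kappa$ of $K(R,F\otimes V^{\otimes p})$, there are $0\leq q\leq p$ and a trace-free unit element $\phi\in F\otimes V^{\otimes q}$ such that $\kappa=\sum_\alpha\nu_\alpha\|X_\alpha\phi\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, every bivector $X$ satisfies $\g(Xu,v)+\g(u,Xv)=0$ and $X(v\psi)=(Xv)\psi+v(X\psi)$. So contractions commute with every $X$, and hence with $K(R,\cdot)$. A nonzero contraction of an eigenvector is therefore an eigenvector with the same eigenvalue and fewer factors. Contract until no nonzero contraction is left, normalize, and apply \eqref{eq:K}.
\end{proof}

\subsection{The trace-free estimate}
The next lemma verifies the hypothesis of Lemma~\ref{lem:weights} for the weights $w_\alpha=\|X_\alpha\phi\|^2$.

\begin{lemma}\label{lem:tracefree}
Let $\phi\in S\otimes V^{\otimes q}$, $q\geq1$, be a trace-free unit element, and set $w=\sum_\alpha\|X_\alpha\phi\|^2$. Then
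\begin{enumerate}
\item[(i)] $a_q-2q(q-1)\leq w\leq a_q$;
\item[(ii)] $r\,\|X\phi\|^2\leq w$ for every unit $X\in\wedge^2T_xM$, provided that $2\leq r\leq r_q$.
\end{enumerate}
The same holds for trace-free unit elements of $V^{\otimes q}$, with $a'_q$, $r'_q$ in place of $a_q$, $r_q$.
\end{lemma}

\begin{proof}
Choose the basis $\{e_i\}$ so that $X$ is in normal form, that is, $X=\sum_{\ell=1}^{n/2}\theta_\ell H_\ell$ with $H_\ell=e_{2\ell-1}\wedge e_{2\ell}$ and $\sum_\ell\theta_\ell^2=1$. Consider the operators
\[\Omega=-\sum_{i<j}(e_i\wedge e_j)^2,\qquad\Theta=-\sum_\ell H_\ell^2.\]
The first is unchanged if $\{e_i\wedge e_j\}$ is replaced with the orthonormal basis $\{X_\alpha\}$. By this and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
w=\langle\Omega\phi,\phi\rangle,\qquad\|X\phi\|^2\leq\sum_\ell\|H_\ell\phi\|^2=\langle\Theta\phi,\phi\rangle.
\end{equation}

Write $Y^{(s)}$ for the action of a bivector $Y$ on the factor $s$ alone. Expanding the squares gives $\Omega=\sum_{s,t}\Omega_{st}$ and $\Theta=\sum_{s,t}\Theta_{st}$, where $(s,t)$ runs over all ordered pairs of factors, and the summands are the self-adjoint operators
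\[\Omega_{st}=-\sum_{i<j}(e_i\wedge e_j)^{(s)}(e_i\wedge e_j)^{(t)},\qquad\Theta_{st}=-\sum_\ell H_\ell^{(s)}H_\ell^{(t)}.\]
We claim that they behave as follows, where $P$ interchanges the factors $s$ and $t$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c|c|c|}
\hline
\text{Factors} & \text{Number of pairs} & \Omega_{st}\,\phi & \text{Upper bound for }\Theta_{st}\\
\hline
s=t\text{, equal to }S & 1 & \frac{n(n-1)}8\,\phi & \frac n8\\
s=t\text{, equal to }V & q & (n-1)\,\phi & 1\\
s\neq t\text{, one }S\text{ and one }V & 2q & \frac12\,\phi & \frac12\\
s\neq t\text{, both }V & q(q-1) & P\phi & \frac12(1+P)\\
\hline
\end{array}
\]

The first two rows hold because $-(e_i\wedge e_j)^2$ equals $\frac14$ on $S$, and is the orthogonal projection onto the span of $e_i,e_j$ on $V$. On $S\otimes V$ and on $V\otimes V$, respectively, \eqref{eq:action} gives
\begin{align}
\Omega_{st}(\psi\otimes e_i)&=\tfrac12\sum_{j\neq i}e_je_i\psi\otimes e_j=\tfrac12\,\psi\otimes e_i+\tfrac12\sum_je_j(e_i\psi)\otimes e_j,\label{eq:SV}\\
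\Omega_{st}(u\otimes v)&=v\otimes u-\g(u,v)\sum_je_j\otimes e_j.\label{eq:VV}
\end{align}
The last term of each formula factors through a contraction, so it vanishes on $\phi$. This completes the column for $\Omega_{st}$.

For the remaining bounds on $\Theta_{st}$, use the unitary basis of $V$ formed by the vectors $f=\frac1{\sqrt2}(e_{2\ell-1}\mp\sqrt{-1}\,e_{2\ell})$. Such a vector satisfies $H_\ell f=\pm\sqrt{-1}\,f$ and is annihilated by the other $H_{\ell'}$. On $S\otimes f$, the operator $2\Theta_{st}$ is the isometry $\mp\sqrt{-1}\,e_{2\ell-1}e_{2\ell}\otimes1$, which gives the third row. On $V\otimes V$, the operator $\Theta_{st}$ multiplies the basis vector $f\otimes f'$ by $1$ if $f'=f$, by $-1$ if $f'=\bar f$, and by $0$ otherwise. It is thus bounded above by the orthogonal projection onto the span of the vectors $f\otimes f$, and hence by the projection $\frac12(1+P)$ onto all symmetric tensors. This proves the claim.

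If $P$ is replaced with $1$, the last two columns, counted with multiplicity, add up to $a_q\phi$ and $b_q$. Since $-1\preceq P\preceq1$, this proves (i). For $r\geq2$, the inequality
\[P-\tfrac r2(1+P)=1-r+\left(\tfrac r2-1\right)(1-P)\succeq1-r\]
allows us to make the same replacement when bounding $\Omega-r\Theta$ from below on $\phi$. So \eqref{eq:CS} and $r\leq r_q=a_q/b_q$ yield (ii):
\[w-r\|X\phi\|^2\geq\langle(\Omega-r\Theta)\phi,\phi\rangle\geq a_q-r\,b_q\geq0.\]
For $\phi\in V^{\otimes q}$, the first and third rows are absent, and the same argument applies with the totals $a'_q$ and $b'_q$.
\end{proof}

\subsection{Bounds for the curvature terms}
It remains to put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{mainthm:B}]
Let $\kappa$ be an eigenvalue of $K(R,F\otimes V^{\otimes p})$. Take $q$ and $\phi$ as in Lemma~\ref{lem:descent}, and let $w$ be the sum of the weights $w_\alpha=\|X_\alpha\phi\|^2$.

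(i) Let $F=S$. If $q=0$, then $\kappa=\frac{\scal}8$ by Example~\ref{ex:K}. If $q\geq1$, then \eqref{eq:monotone} lets us apply Lemmas~\ref{lem:tracefree} and~\ref{lem:weights} with $r=r_p$. They give $\kappa\geq w\,\sigma_p$, where
\[a_1\leq a_1+(q-1)(n-q)=a_q-2q(q-1)\leq w\leq a_q\leq a_p.\]
Hence $\kappa\geq\min\{a_1\sigma_p,a_p\sigma_p\}$.

(ii) Let $F=\C$. If $q=0$, then $\kappa=0$. If $q\geq1$, the same lemmas with $r=r'_p$ give $\kappa\leq w\,\tau_p$, where $0\leq w\leq a'_q\leq a'_p$. Hence $\kappa\leq\max\{0,a'_p\tau_p\}$.
\end{proof}

\section{Twisted Dirac operators}\label{sec:spinors}

In this section, we derive \eqref{eq:Rp} and combine it with Theorem~\ref{mainthm:B}.

\subsection{The curvature term}
Let $M^n$ be a closed Riemannian spin manifold, and $W\to M$ a Hermitian vector bundle with a metric connection of curvature $R^W_{u,v}=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. We need two standard facts about the Dirac operator $D_W$ on spinors with values in $W$. The twisted Lichnerowicz formula \cite[Thm.~II.8.17]{LM} reads
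\begin{equation}\label{eq:lichn}
D_W^2=\nabla^*\nabla+\tfrac{\scal}4+\sum_{i<j}e_ie_j\otimes R^W_{e_i,e_j}.
\end{equation}
The Atiyah--Singer Index Theorem \cite[Thm.~III.13.10]{LM} states that the restrictions $D_W^\pm$ to positive and negative spinors satisfy
\begin{equation}\label{eq:index}
\dim\ker D_W^+-\dim\ker D_W^-=\hat A(M,W).
\end{equation}

For $W=TM_\C^{\otimes p}$, the curvature $R^W_{e_i,e_j}$ is the action of the bivector $-R(e_i\wedge e_j)$. By \eqref{eq:action}, the sum in \eqref{eq:lichn} is therefore $-2\sum_\alpha\nu_\alpha X_\alpha\otimes X_\alpha$. This is also the cross term in the expansion of \eqref{eq:K} on $S\otimes V^{\otimes p}$:
\[K(R,S\otimes V^{\otimes p})=K(R,S)\otimes1+1\otimes K(R,V^{\otimes p})-2\sum_\alpha\nu_\alpha X_\alpha\otimes X_\alpha.\]
As $K(R,S)=\frac{\scal}8\Id$, we obtain $D_W^2=\nabla^*\nabla+\mathcal R_p$, with $\mathcal R_p$ given by \eqref{eq:Rp}.

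\begin{proposition}\label{prop:pointwise}
At each point where $C_p(R)>0$, one has $\mathcal R_p\succeq C_p(R)\Id$.
\end{proposition}

\begin{proof}
For $p=1$, insert Theorem~\ref{mainthm:B}~(i) and $K(R,V)=\Ric\preceq\mu\Id$ into \eqref{eq:Rp}, and compare with \eqref{eq:Cp}.

Let $p\geq2$. From \eqref{eq:Cp}, \eqref{eq:means}, and $a_p=a_0+p+a'_p$, we get
\[0<C_p(R)\leq\min\{(2a_0+p)\,\tau_p,\;(2a_0-a'_p)\,\tau_p\}.\]
The first entry shows that $\tau_p>0$. The second then shows that $p(n-1)\leq a'_p<2a_0=\frac{n(n-1)}4$, so $p<\frac n4\leq n-3$. Thus Theorem~\ref{mainthm:B} applies. Since $\frac{\scal}8\geq a_0\sigma_p$, $a_0\leq a_1\leq a_p$, and $\tau_p>0$, it gives
\[K(R,S\otimes V^{\otimes p})\succeq\min\{a_p\sigma_p,\,a_0\sigma_p\}\Id,\qquad K(R,V^{\otimes p})\preceq a'_p\tau_p\Id.\]
The claim follows from \eqref{eq:Rp} and \eqref{eq:Cp}.
\end{proof}

\subsection{The vanishing theorem}
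The usual Bochner argument now applies.

\begin{proof}[Proof of Theorem~\ref{mainthm:A}]
Let $W=TM_\C^{\otimes p}$. If $D_W\phi=0$, then Proposition~\ref{prop:pointwise} gives
\[0=\int_M\|\nabla\phi\|^2+\langle\mathcal R_p\phi,\phi\rangle\geq\int_MC_p(R)\,\|\phi\|^2,\]
so $\phi=0$. Because $E$ is parallel, $D_{E_\C}$ is the restriction of $D_W$ to spinors with values in $E_\C$. Its kernel is therefore trivial as well, and $\hat A(M,E_\C)=0$ by \eqref{eq:index}.
\end{proof}

\end{document}
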